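\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Closed forms for all zeta subseries of the weak-coupling ground-state energy in the Lieb-Liniger and Yang-Gaudin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the weak-coupling expansion of the ground-state energy of the Lieb-Liniger Bose gas, and of the balanced Yang-Gaudin Fermi gas with any number of components and either sign of the interaction, is generated by the Harry Dym hierarchy. The initial data are elementary functions, and the times are explicit rational multiples of $\zeta(3),\zeta(5),\dots$ Consequently, the subseries attached to any product of odd zeta values sums to an algebraic function, obtained by finitely many differentiations. Lang's conjectures for $\zeta(3)$ and $\zeta(5)$ are the first two cases. For attractive fermions, we show that every such product occurs with a strictly negative coefficient at every order beyond its weight.
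\end{abstract}

\maketitle

\section{Introduction}
One-dimensional gases with contact interactions are solvable by Bethe Ansatz. The spinless Bose gas was solved by Lieb and Liniger \cite{Lieb}, the spin-$1/2$ Fermi gas by Yang and Gaudin \cite{Yang,Gaudin}, and its $\kappa$-component version by Sutherland and Takahashi \cite{Sutherland,Takahashi}; see \cite{GuanReview,RistReview} for reviews. In each case the ground-state energy is determined by a linear integral equation, which becomes singular when the dimensionless coupling $\gamma$ tends to zero.

For decades, only three terms of the weak-coupling expansions had been derived \cite{Popov,TracyWidom}. Further terms, involving odd zeta values, were recognized in numerical data \cite{Prolhac,Rist2019}. Mari\~no and Reis then adapted Volin's matching method \cite{Volin} to produce the coefficients one after another \cite{MR1,MR2,MR3}. From their data, Lang \cite{Lang} guessed all the terms proportional to $\zeta(3)$ and to $\zeta(5)$ for spin-$1/2$ fermions (Conjectures II and III there). He also proposed that even zeta values occur at a single order (Conjecture IV). Higher zeta values, products of zeta values and the subseries of the Bose gas were left open.

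Later work has provided differential equations between the moments of the rapidity distribution \cite{RistMoments}, a running coupling that removes logarithms \cite{Running}, and complete trans-series \cite{BBV,BBMPV}. These trans-series take the perturbative series from Volin's algorithm as input. For the double-scaled principal chiral model, Sobko \cite{Sobko} recently showed that only odd zeta values occur, and observed that their coefficients have a constant sign. We know of no published proof of Lang's two formulas, nor of closed forms for the other subseries.

Here we determine all the subseries, for bosons and for balanced fermions with arbitrary $\kappa$. The main point is that the odd zeta values play the role of the times of a classical integrable hierarchy. No ansatz on the form of the expansion is used.

Section \ref{model} fixes the notation and the integral equations. In section \ref{GSE} we state the main theorem, and deduce from it the closed forms, signs and radii of convergence of the subseries. Section \ref{concl} concludes. The main theorem is proved in appendices \ref{RH}--\ref{flows}.

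\section{Models and equations}
\label{model}
With $\hbar=2m=1$, the Hamiltonian is
\begin{equation}
H=-\sum_{i=1}^N\frac{\partial^2}{\partial x_i^2}+2c\sum_{i<j}\delta(x_i-x_j).
\end{equation}
Let $n_0$ be the density, $\gamma=c/n_0$, $s=\mathrm{sgn}\,\gamma$, and let $e=E_0/(Nn_0^2)$ be the dimensionless ground-state energy in the thermodynamic limit. We write $e_B(\gamma)$ for repulsive bosons, and $e_F(\gamma;\kappa)$ for fermions with $\kappa\geq2$ equally populated components. Attraction corresponds to $\gamma<0$, so the variable in Lang's Conjectures II and III is our $-\gamma$.

We choose the unit of length so that $|c|=2\pi$. The Bethe Ansatz equations \cite{Lieb,Sutherland,Takahashi} then take the common form
\begin{equation}
\label{IE}
f(x)+\int_{-B}^B\Theta(x-x')f(x')\,dx'=1,\qquad |x|\leq B,
\end{equation}
where the symbol $w(q)=1+\int\Theta(x)\ee^{iqx}dx$ is
\begin{equation}
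\label{symbol}
w_B(q)=1-\ee^{-2\pi|q|},\qquad w_F(q)=\left(\frac{1-\ee^{-2\pi|q|}}{1-\ee^{-2\pi\kappa|q|}}\right)^{s}.
\end{equation}
For repulsive fermions, the spin rapidities fill the real line and have been eliminated by Fourier transformation. For attractive fermions, $x$ is the rapidity of a bound state of $\kappa$ particles, as in \cite{MR3}. In terms of $F(z)=\int_{-B}^Bf(x)\ee^{zx}dx$,
\begin{equation}
\label{obs}
n_0=\frac{\lambda F(0)}{2\pi},\qquad e=\frac{F''(0)}{n_0^2F(0)}-\frac{(1-s)(\kappa^2-1)}{24}\gamma^2,
\end{equation}
with $\lambda=1$ for repulsion and $\lambda=\kappa^2$ for attraction. The last term is the binding energy, and is absent for repulsion.

We take Eqs.~(\ref{IE})--(\ref{obs}) as the definition of $e$. The kernel is smooth and even, and both $\Theta$ and $\Theta'$ are $O(x^{-2})$. Since $w>0$ for $q\neq0$, the operator in Eq.~(\ref{IE}) is injective, hence invertible by the Fredholm alternative. Weak coupling is the limit $B\to\infty$. The symbol $\sim$ denotes an asymptotic expansion to all orders.

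\section{Ground-state energy}
\label{GSE}

\subsection{Weak-coupling expansion}
We first recall the differential polynomials that generate the Harry Dym hierarchy \cite{Kruskal}. Given a function $K(n)$, define $b=\sum_{i\geq0}b_iz^{-2i}$ by
\begin{equation}
\label{bdef}
\frac{b^2}{K^2}=1+\frac{2bb''-b'^2}{4z^2},\qquad b_0=K,
\end{equation}
where primes denote derivatives with respect to $n$. For instance, $b_1=K(2KK''-K'^2)/8$. By induction, $b_i$ is a polynomial in $K,K',\dots$ with rational coefficients, divisible by $K$, whose terms all have degree $2i+1$ and carry $2i$ derivatives. Differentiating Eq.~(\ref{bdef}) gives
\begin{equation}
\label{brec}
(b_{i+1}/K)'=\tfrac14Kb_i'''.
\end{equation}

\medskip
\noindent\textbf{Theorem I:}
\medskip

Consider the equations
\begin{equation}
\label{HD}
\frac{\partial K}{\partial t_j}=\frac14K^3b_{j-1}''',\qquad
\frac{\partial\varepsilon}{\partial t_j}=2b_{j-1}-nb_{j-1}',\qquad j\geq1.
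\end{equation}
For fermions, set $\alpha=s(\kappa-1)$ and take at $t=0$
\begin{equation}
\label{initF}
K=\left(1+\frac{2\alpha}{n}\right)^{-1/2},\qquad \varepsilon=\frac{n^3}{3}+2\alpha n^2.
\end{equation}
For bosons, set $\rho=\sqrt{2n+4}$ and take at $t=0$
\begin{equation}
\label{initB}
K=\sqrt{\rho(\rho+2)},\qquad \varepsilon=\frac{n^2}{2}-4n-\frac{16}{3}-\frac23\rho^3.
\end{equation}
In both cases there is a unique solution in formal power series of $t=(t_1,t_2,\dots)$. As $\gamma\to0$,
\begin{align}
e_F(\gamma;\kappa)&\sim-\frac{\kappa-1}{12}\gamma^2+\frac{\pi^2}{\kappa^2}\frac{\varepsilon(n;t)}{n^3},
& n&=\frac{2\pi^2}{\kappa|\gamma|},
& t_j&=s\,\frac{\kappa^{2j+1}-(\kappa-1)^{2j+1}-1}{2j+1}\,\zeta(2j+1),\label{mainF}\\
e_B(\gamma)&\sim\frac{\gamma^2}{6}+16\pi^2\frac{\varepsilon(n;t)}{n^3},
& n&=\frac{8\pi^2}{\gamma},
& t_j&=\frac{2^{2j+1}-2}{2j+1}\,\zeta(2j+1).\label{mainB}
\end{align}
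Only finitely many monomials in $t$ contribute to each power of $\gamma$.
\medskip

The first flow, $\partial K/\partial t_1=K^3K'''/4$, is the Harry Dym equation. Bosons and repulsive spin-$1/2$ fermions have the same times, but different initial data.

For a nonzero multi-index $\ba=(a_1,a_2,\dots)$, we introduce
\begin{equation}
\varepsilon_\ba=\prod_j\partial_{t_j}^{a_j}\varepsilon\Big|_{t=0},\qquad
\omega=\sum_j(2j+1)a_j,\qquad J=\sum_jja_j,
\end{equation}
and call $\omega$ the weight. By the subseries of $\prod_j\zeta(2j+1)^{a_j}$ we mean the contribution of $\varepsilon_\ba\prod_jt_j^{a_j}/a_j!$ to the energy. This definition does not presuppose any independence of zeta values.

The flow $t_j$ raises both the degree and the number of derivatives of a differential polynomial by $2j+1$. Hence Eq.~(\ref{HD}) gives, without any integration,
\begin{equation}
\label{count}
\varepsilon_\ba=(2-n\partial_n)\,\mathcal{B}_\ba(K,K',\dots)\big|_{t=0},
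\end{equation}
where $\mathcal{B}_\ba$ has rational coefficients, degree $\omega-2$, and $\omega-3$ derivatives in each term.

\subsection{Subseries of the Yang-Gaudin model}
The natural variables for fermions are
\begin{equation}
g=-\frac{\alpha}{n}=-\frac{\kappa(\kappa-1)}{2\pi^2}\gamma,\qquad
\theta_j=\frac{\kappa^{2j+1}-(\kappa-1)^{2j+1}-1}{(2j+1)(\kappa-1)^{2j+1}}\,\zeta(2j+1)>0.
\end{equation}
Thus $g>0$ for attraction. We write $(k)_l=k(k+1)\cdots(k+l-1)$, with $(k)_0=1$.

\medskip
\noindent\textbf{Theorem II:}
\medskip

For every $\kappa\geq2$ and both signs of $\gamma$,
\begin{equation}
\label{eF}
e_F(\gamma;\kappa)\sim\frac{\pi^2}{3\kappa^2}+\frac{\kappa-1}{\kappa}\gamma-\frac{\kappa-1}{12}\gamma^2
-\frac{\pi^2}{\kappa^2}\sum_{\ba\neq0}\Bigg(\prod_j\frac{\theta_j^{a_j}}{a_j!}\Bigg)g^{\omega}R_\ba(g),
\qquad R_\ba(g)=\frac{P_\ba(g)}{(1-2g)^{3(\omega-2)/2}}.
\end{equation}
Here $P_\ba$ is a polynomial of degree at most $\omega-2$ with rational coefficients, independent of $\kappa$ and $s$, and $P_\ba(0)=0$ if $\omega>3$. For all $k\geq1$, the Taylor coefficients of $R_\ba$ satisfy
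\begin{equation}
\label{bound}
[g^k]R_\ba\geq4^{1-J}(k+\omega-1)\,(k)_{\omega-3}\,2^{-k}\binom{2k}{k}>0,
\end{equation}
and the first inequality is an equality for $k=1$. Every subseries with $\ba\neq0$ has radius of convergence exactly $\pi^2/[\kappa(\kappa-1)]$ in $\gamma$.

\medskip
\textit{Proof.} At $t=0$ we have $K=(1-2g)^{-1/2}$ and $n\partial_n=-g\partial_g$. So $n^lK^{(l)}$ is $K^{2l+1}$ times a polynomial in $g$ of degree at most $l$, which vanishes at $g=0$ if $l\geq1$. By Eq.~(\ref{count}),
\begin{equation}
R_\ba=(-1)^{\omega+1}n^{\omega-3}\varepsilon_\ba
\end{equation}
has the stated form. Since $t_j/n^{2j+1}=\theta_j(-g)^{2j+1}$, Eq.~(\ref{eF}) follows from Eq.~(\ref{mainF}).

As $R_\ba$ does not depend on $\alpha$, we may take $\alpha=-1$, so that $g=1/n$. Put $\tilde t_j=-t_j$ and $\nabla=-\partial_n$. Write $U\succeq V$ if $U-V$ has nonnegative coefficients as a series in $1/n$ and the $\tilde t_j$. Each term of $b_{i+1}/K$ contains a derivative, so this series vanishes at $n=\infty$. Equations (\ref{brec}) and (\ref{HD}) therefore read
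\begin{equation}
\label{pos}
b_{i+1}=\tfrac14K\,\nabla^{-1}\!\left(K\nabla^3b_i\right),\qquad
\frac{\partial K}{\partial\tilde t_j}=\tfrac14K^3\nabla^3b_{j-1},\qquad
-\frac{\partial\varepsilon}{\partial\tilde t_j}=(2+n\nabla)b_{j-1},
\end{equation}
with $\nabla^{-1}n^{-k-1}=n^{-k}/k$. All operations on the right-hand sides preserve nonnegativity. We have $K\succeq1$ at $\tilde t=0$, so induction on the degree in $\tilde t$ gives $K\succeq1$ and $b_i\succeq0$.

Replacing the explicit factors $K$ in Eq.~(\ref{pos}) by $1$ now yields
\[
b_i\succeq4^{-i}\nabla^{2i}K,\qquad \partial K/\partial\tilde t_j\succeq4^{-j}\nabla^{2j+1}K.
\]
These inequalities can be differentiated with respect to $\tilde t$ and iterated. At $\tilde t=0$ they give
\begin{equation}
R_\ba\succeq4^{1-J}n^{\omega-3}(2+n\nabla)\nabla^{\omega-3}(1-2/n)^{-1/2},
\end{equation}
which is Eq.~(\ref{bound}). The discarded terms are at least quadratic in $K-1$, so they contribute $O(g^2)$ to $R_\ba$. Finally, $R_\ba$ is analytic for $|g|<1/2$, and Eq.~(\ref{bound}) excludes a larger radius. $\square$
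\medskip

For attraction, a product of weight $\omega$ thus appears with a strictly negative coefficient at every order $|\gamma|^k$ with $k>\omega$. The only occurrence at a lower order is the term $\zeta(3)|\gamma|^3$. Moreover, the subseries for $\kappa=2$ determine those for every $\kappa$ by rescaling. The relation $\gamma\to-\gamma$ between the attractive and repulsive series, observed for $\kappa=2$ in \cite{MR1,MR2}, holds for all $\kappa$.

Theorem II also locates the divergence found numerically in \cite{MR1,MR3}. Since $\theta_j\geq1/(\kappa-1)$ and no cancellation can occur, the coefficient of $g^{2j+2}$ in $-\kappa^2e_F/\pi^2$ is at least $4^{1-j}(2j+1)(2j-2)!/(\kappa-1)$. It was suggested in \cite{Lang} that one subseries, probably the one without odd zeta values, has zero radius of convergence. In fact that part is a quadratic polynomial and all the others converge near $\gamma=0$. The divergence comes from the sum over $\ba$.

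For a single zeta value, all coefficients can be written down at once.

\medskip
\noindent\textbf{Theorem III:}
\medskip

For every $j\geq1$, the subseries of $\zeta(2j+1)$ is
\begin{equation}
\label{single}
e_{F;\zeta(2j+1)}=-\frac{\pi^2\theta_j}{\kappa^2}\sum_{k\geq0}\frac{k+2}{2^k}\binom{2k}{k}D_{k,j-1}\,g^{k+3},
\end{equation}
where $D_{k,0}=1$ and
\begin{equation}
\label{Dki}
D_{k,i}=\sum_{\substack{2\leq l_1<\dots<l_i<k\\ l_{a+1}-l_a\geq2}}d_{l_1}\cdots d_{l_i},\qquad d_l=\frac{l^2(l^2-1)}{4(4l^2-1)}.
\end{equation}

\medskip
\textit{Proof.} Take $\alpha=-1$, $t=0$, and write $b_i=\sum_kC_{k,i}n^{-k}$. Then $C_{k,0}=2^{-k}\binom{2k}{k}$, and $C_{0,i}=0$ for $i\geq1$. Equation (\ref{brec}) becomes $(1-2/n)b_i'+b_i/n^2=b_{i-1}'''/4$, that is,
\begin{equation}
(k+1)C_{k+1,i}=(2k+1)C_{k,i}+\tfrac14(k^3-k)C_{k-1,i-1}.
\end{equation}
The ratio $D_{k,i}=C_{k,i}/C_{k,0}$ obeys $D_{k+1,i}=D_{k,i}+d_kD_{k-1,i-1}$, whose solution is Eq.~(\ref{Dki}). The operator $2-n\partial_n$ in Eq.~(\ref{HD}) supplies the factor $k+2$. $\square$
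\medskip

For $\kappa=2$ we have $g=-\gamma/\pi^2$, $\theta_1=2\zeta(3)$ and $\theta_2=6\zeta(5)$. The case $j=1$ of Eq.~(\ref{single}) is Lang's Conjecture II. For $j=2$ the sum telescopes,
\begin{equation}
D_{k,1}=\frac{(k+1)k(k-1)(k-2)}{24(2k-1)}=\frac{1}{3(2k-1)}\binom{\binom k2}{2},
\end{equation}
and we obtain his Conjecture III. Still for $\kappa=2$, the next two subseries are
\begin{align}
e_{F;\zeta(3)^2}&=-\frac92\pi^2\zeta(3)^2g^7\,\frac{1-\frac32g+\frac43g^2-\frac12g^3}{(1-2g)^6}
=-\pi^2\zeta(3)^2\left(\tfrac92g^7+\tfrac{189}{4}g^8+303g^9+\dots\right),\\
e_{F;\zeta(7)}&=-\frac{189}{4}\pi^2\zeta(7)g^8\,\frac{1-g+\frac98g^2-\frac{25}{32}g^3+\frac{15}{64}g^4}{(1-2g)^{15/2}}
=-\pi^2\zeta(7)\left(\tfrac{189}{4}g^8+\tfrac{1323}{2}g^9+\dots\right).
\end{align}
The equality case of Eq.~(\ref{bound}) gives the term $-180\pi^2\zeta(3)\zeta(5)g^9$. Together, these formulas reproduce the series printed in \cite{MR1} through order $\gamma^9$.

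\subsection{Subseries of the Lieb-Liniger Bose gas}
The bosonic coefficients were harder to guess \cite{Lang}. They become simple in the variable
\begin{equation}
\rho=\frac{4\pi}{\sqrt\gamma}\sqrt{1+\frac{\gamma}{4\pi^2}}.
\end{equation}

\medskip
\noindent\textbf{Theorem IV:}
\medskip

The part of the expansion of $e_B$ without odd zeta values sums to
\begin{equation}
\label{eB0}
e_{B;1}=\gamma-\frac{4}{3\pi}\gamma^{3/2}\left(1+\frac{\gamma}{4\pi^2}\right)^{3/2}+\left(\frac16-\frac1{\pi^2}\right)\gamma^2-\frac{\gamma^3}{6\pi^4}.
\end{equation}
The subseries of a product of odd zeta values of weight $\omega$ is that product times
\begin{equation}
\frac{\gamma^3}{\pi^4}\,[\rho(\rho+2)]^{\omega/2}\,T_\ba(\rho),\qquad T_\ba\in\mathbb{Q}\!\left[\rho,\frac1\rho,\frac1{\rho+2}\right].
\end{equation}
It is $O(\gamma^{1+\omega/2})$, and its expansion in $\sqrt\gamma$ converges for $\gamma<4\pi^2$.

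\medskip
\textit{Proof.} Equation (\ref{eB0}) is Eq.~(\ref{mainB}) at $t=0$. Since $\partial_n=\rho^{-1}\partial_\rho$, every $K^{(l)}/K$ at $t=0$ belongs to the ring above, and Eq.~(\ref{count}) gives the stated form. From $K^{(l)}=O(n^{1/2-l})$ we get $\varepsilon_\ba=O(n^{2-\omega/2})$. For $|\sqrt\gamma|<2\pi$, the function $1/\rho$ is analytic in $\sqrt\gamma$ and vanishes only at the origin. Also $1+2/\rho\neq0$ there, because $\rho^2-4=16\pi^2/\gamma$. This proves convergence. $\square$
\medskip

For example, evaluating $2K-nK'$ gives
\begin{equation}
e_{B;\zeta(3)}=\frac{\zeta(3)\gamma^3}{32\pi^4}\,\frac{(3\rho^2+\rho+2)\sqrt{\rho(\rho+2)}}{\rho^2}
=\zeta(3)\left(\frac{3\gamma^{5/2}}{8\pi^3}+\frac{\gamma^3}{8\pi^4}+\frac{15\gamma^{7/2}}{256\pi^5}+\frac{3\gamma^4}{512\pi^6}-\frac{91\gamma^{9/2}}{16384\pi^7}+\dots\right).
\end{equation}
This expression and Eq.~(\ref{eB0}) agree with the coefficients printed in \cite{MR1}.

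Theorems II and IV also imply Lang's Conjecture IV for balanced fermions and for bosons. After removing $-(\kappa-1)\gamma^2/12$ or $\gamma^2/6$, the coefficient of $\pi^{2-k}\gamma^{k/2}$ is a polynomial in odd zeta values with rational coefficients. For finite $\kappa$, it vanishes whenever $k$ is odd.

\section{Conclusion and outlook}
\label{concl}
We have shown that the weak-coupling series of both gases result from evolving elementary functions along the Harry Dym flows, for times proportional to the odd zeta values. This gives a closed form for each of the infinitely many subseries. For fermions it also fixes all their signs, their radii of convergence and their dependence on the number of components.

We have not addressed polarized gases, or the strong-coupling conjectures of \cite{Lang}. The proof uses mainly the form of the Wiener-Hopf factor near the origin, so it may extend to relativistic models in an external field. In particular, it would be interesting to see whether an analogue of Eq.~(\ref{pos}) explains the positivity observed in \cite{Sobko}.

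\appendix
\section{A Riemann-Hilbert problem for the ground state}
\label{RH}
The proof of Theorem I combines Krein's description of truncated convolution equations \cite{Krein}, the steepest descent method for Riemann-Hilbert problems \cite{DZ,DKMVZ}, and the dressing method \cite{ZS}. Below, $\sigma_1$ and $\sigma_3$ are Pauli matrices, and all powers are principal.

Let $\nu=\delta_B+\eta(x)dx$ be the measure on $[-B,B]$ such that $\nu+\Theta*\nu=\delta_B$ on this interval. The smooth function $\eta$ is the solution of Eq.~(\ref{IE}) with right-hand side $-\Theta(x-B)$. Put $p(z)=\int\ee^{zx}d\nu(x)$.

The operator is symmetric, so $f(B)=p(0)$. Extend the even function $f$ by zero. Differentiating Eq.~(\ref{IE}) and using uniqueness shows that its distributional derivative is $f(B)(\check\nu-\nu)$, where $\check\nu$ is the reflection of $\nu$. Hence
\begin{equation}
\label{Fp}
F(z)=p(0)\,\frac{p(z)-p(-z)}{z}.
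\end{equation}

For $\mathrm{Re}\,z\geq0$, let $A_\pm(z)=\int_0^\infty\ee^{-zx}(\Theta*\nu)(\pm(B+x))\,dx$. These functions are continuous, analytic in the open half-plane, and $O(1/z)$ at infinity. Define
\begin{equation}
\bp(z)=\begin{pmatrix}p(z)\\p(-z)\end{pmatrix},\qquad
\bh(z)=\ee^{-zB}\begin{pmatrix}A_-(z)\\1+A_+(z)\end{pmatrix}.
\end{equation}
The Fourier transform of $\nu+\Theta*\nu$ gives $w(q)\bp(z)=\bh(z)+\sigma_1\bh(-z)$ for $z=iq$.

The function $\Gamma_*(z)=\Gamma(1+z)(z/\ee)^{-z}/\sqrt{2\pi z}$ satisfies $\Gamma_*(iq)\Gamma_*(-iq)=(1-\ee^{-2\pi|q|})^{-1}$. Thus $G(iq)G(-iq)=1/w(q)$, with
\begin{equation}
G(z)=\Gamma_*(z)\quad\text{(bosons)},\qquad G(z)=\left[\Gamma_*(z)/\Gamma_*(\kappa z)\right]^s\quad\text{(fermions)}.
\end{equation}
This factor is analytic and zero-free off $(-\infty,0]$, and $G=1+O(1/z)$ for $|\arg z|\leq3\pi/4$. With $\bj=G\bh$ we obtain
\begin{equation}
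\label{conn}
\bp(z)=G(z)\,\sigma_1\bj(-z)+G(-z)\,\bj(z)
\end{equation}
on the imaginary axis. Solving this relation for $\bj(z)$ continues $\bj$ analytically to $\mathbb{C}\setminus(-\infty,0]$, and Eq.~(\ref{conn}) then holds off the real axis.

Define a $2\times2$ matrix by its columns,
\begin{equation}
\label{Psi}
\Psi(z)=\begin{cases}\big(\bp(z)/G(z),\ \bj(z)\big),&|\arg z|<\pi/4,\\
\big(\sigma_1\bj(-z),\ \bj(z)\big),&\pi/4<|\arg z|<3\pi/4,\end{cases}
\end{equation}
and extend it to the last sector by the symmetry $\Psi(-z)=\sigma_1\Psi(z)\sigma_1$. Let $m=\Psi\ee^{-zB\sigma_3}$. By Eq.~(\ref{conn}), on entering the sector $|\arg z|<\pi/4$ the matrix $m$ is multiplied on the right by
\begin{equation}
\label{jump}
\begin{pmatrix}1&0\\S(z)\ee^{-2zB}&1\end{pmatrix},\qquad S(z)=\frac{G(-z)}{G(z)}.
\end{equation}
For $\mathrm{Re}\,z\geq0$ we have $\ee^{zB}\bj=(0,1)^T+O(1/z)$ and $\ee^{-zB}\bp=(1,\ee^{-2zB})^T+O(1/z)$. With Eq.~(\ref{conn}) and the symmetry, this gives $m=I+O(1/z)$ in all four sectors.

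\section{Comparison with a Coulomb problem}
\label{coulomb}
Near $z=0$, the function $G$ contains the factor $z^{\alpha z}$, where we set
\begin{equation}
(\mu,\alpha)=(0,-1)\quad\text{(bosons)},\qquad(\mu,\alpha)=\left(\tfrac12,\,s(\kappa-1)\right)\quad\text{(fermions)}.
\end{equation}
We reproduce this singularity exactly with Whittaker functions. Confluent hypergeometric local models are familiar for Fisher-Hartwig singularities \cite{DIK}. Here the Whittaker index is proportional to the spectral variable.

\subsection{The model}
For $r>2|\alpha|$, let $v=(1+2\alpha/r)^{1/2}$, and let $X(r)=r+\alpha\ln r+O(1/r)$ be a primitive of $v$. The equation
\begin{equation}
\label{Whit}
\partial_r^2Y=\left[z^2v^2+\frac{\mu^2-1/4}{r^2}\right]Y
\end{equation}
has the solutions
\[
Y_-(z)=(2z)^{\alpha z}W_{-\alpha z,\mu}(2zr),\qquad Y_0(z)=(2z)^{-\mu-1/2}M_{-\alpha z,\mu}(2zr).
\]
The second behaves as $r^{\mu+1/2}$ at $r=0$, and is therefore even and entire in $z$. With $\mathcal{D}=\partial_r-(\frac12-\mu)/r$, put
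\begin{equation}
\Lambda_zY=\frac12\begin{pmatrix}v^{1/2}Y+v^{-1/2}\mathcal{D}Y/z\\(-1)^{2\mu}\left(v^{1/2}Y-v^{-1/2}\mathcal{D}Y/z\right)\end{pmatrix}.
\end{equation}
Then $\sigma_1\Lambda_{-z}=(-1)^{2\mu}\Lambda_z$, and Eq.~(\ref{Whit}) becomes
\begin{equation}
\label{Dirac}
\partial_X\Lambda_zY=U_0\Lambda_zY,\qquad U_0=z\sigma_3+u_0\sigma_1,\qquad
u_0=\frac{(-1)^{2\mu}}{v}\left(\frac{1/2-\mu}{r}+\frac{\partial_rv}{2v}\right)=O(1/r).
\end{equation}
Define
\begin{equation}
\bp_0=2z^{2\mu}\Lambda_zY_0,\qquad\bj_0=(-1)^{2\mu}\Lambda_zY_-,\qquad
G_0=2z^{2\mu}\mathcal{H}(z),\qquad\mathcal{H}(z)=\frac{(2z)^{\alpha z-\mu-1/2}}{\Gamma(\frac12+\mu+\alpha z)}.
\end{equation}
The vector $\bp_0$ is entire in $z$. For $\mu=0$ this follows from $\mathcal{D}r^{1/2}=0$.

We use three standard properties of Whittaker functions \cite{DLMF}.

(i) Their connection formula reads $Y_0=\mathcal{H}(z)Y_-(-z)+\mathcal{H}(-z)Y_-(z)$ for nonreal $z$. Hence $\bp_0,\bj_0,G_0$ satisfy Eq.~(\ref{conn}). We define $\Psi_0$ from them as in Eq.~(\ref{Psi}), and put $m_0=\Psi_0\ee^{-zX\sigma_3}$.

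(ii) As $r\to\infty$, the function $\ee^{zr}r^{\alpha z}Y_-$ has an asymptotic series in $1/r$ with leading term $1$. The series can be differentiated, and is uniform for fixed $|z|$ and $|\arg z|\leq\pi$. Thus, uniformly on a small circle $|z|=\delta$ and with the same series in all sectors,
\begin{equation}
\label{m0}
m_0\sim\hat m_0=I+\sum_{k\geq1}m_{0,k}(z)r^{-k},\qquad
\partial_X\hat m_0=z[\sigma_3,\hat m_0]+u_0\sigma_1\hat m_0.
\end{equation}
Since $U_0$ is traceless, this also gives $\det\Psi_0=1$.

At order $r^{-k}$, the differential equation expresses the off-diagonal entries of $m_{0,k}$ as $1/z$ times linear combinations of earlier entries. At order $r^{-k-1}$, it expresses the diagonal entries through these and the entries of $m_{0,1},\dots,m_{0,k-1}$. So each $m_{0,k}$ is a polynomial in $1/z$ without constant term.

(iii) Near $\beta=Z=0$, we have $W_{\beta,\mu}(Z)=Z^{1/2-\mu}(h_1+h_2Z^{2\mu}\ln Z)$, with $h_1,h_2$ analytic in $(\beta,Z)$. In both cases this gives $\bh_0:=\bj_0/G_0=O(|\ln z|)$ as $z\to0$ at fixed $r$.

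\subsection{Matching}
The ratio $G/G_0$ is analytic and nonzero at the origin:
\begin{equation}
\frac{G}{G_0}=\frac{(2\ee)^z}{2\sqrt\pi}\,\Gamma(1+z)\Gamma(\tfrac12-z)\quad\text{(bosons)},\qquad
\frac{G}{G_0}=\frac{\Gamma(1+\alpha z)}{(2\ee)^{\alpha z}}\left[\frac{\kappa^{\kappa z+1/2}\,\Gamma(1+z)}{\Gamma(1+\kappa z)}\right]^s\quad\text{(fermions)}.
\end{equation}
Choose $\delta$ so that it stays so for $|z|\leq2\delta$. We split its logarithm into even, linear and higher odd parts, as is done for the Wiener-Hopf factor in \cite{Sobko}:
\begin{equation}
\label{split}
\ln(G/G_0)=\varphi(z)+\ell z+\tau(z),\qquad\varphi(-z)=\varphi(z),\qquad\tau(z)=\sum_{j\geq1}t_jz^{2j+1}.
\end{equation}
For $k\geq2$, the coefficients of $z^k$ in $\ln\Gamma(1+z)$ and $\ln\Gamma(\frac12-z)$ are $(-1)^k\zeta(k)/k$ and $(2^k-1)\zeta(k)/k$. The $t_j$ are therefore those of Theorem I, and
\begin{equation}
\label{phi}
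\big(\ee^{2\varphi(0)},\varphi''(0)\big)=
\begin{cases}\big(1/4,\ 4\zeta(2)\big)&\text{(bosons)},\\
\big(\kappa^s,\ [(\kappa-1)^2-s(\kappa^2-1)]\zeta(2)\big)&\text{(fermions)}.\end{cases}
\end{equation}

For large $B$, fix $r$ by $X(r)=B+\ell$. This change of variable plays the same role as the running coupling of \cite{Running}. For $|z|<2\delta$, set
\begin{equation}
\label{L}
L=\Psi\,\ee^{(\ell z+\tau)\sigma_3}\Psi_0^{-1}=m\,\ee^{\tau\sigma_3}m_0^{-1}.
\end{equation}
By Eq.~(\ref{split}), $S\ee^{2(\ell z+\tau)}=G_0(-z)/G_0(z)$, so the jumps of $\Psi$ and $\Psi_0$ cancel in $L$. For $\mathrm{Re}\,z\geq0$,
\[
L=(\bp,\bh)\,\ee^{-\varphi\sigma_3}(\bp_0,\bh_0)^{-1}.
\]
By (iii) and the symmetry $z\to-z$, the matrix $L$ grows at most logarithmically at the origin. It is therefore analytic in the whole disc, and
\begin{equation}
\label{pL}
\bp=\ee^{\varphi}L\bp_0.
\end{equation}

We now expand $L$. Write $\ee^{\tau\sigma_3}\hat m_0\ee^{-\tau\sigma_3}=I+\sum_{k\geq1}\mathcal{J}_kr^{-k}$. Starting from $N_0=I$, solve
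\begin{equation}
\label{iter}
m_k-N_k=\sum_{i=0}^{k-1}N_i\mathcal{J}_{k-i},\qquad k\geq1,
\end{equation}
by taking for $m_k$ the principal part of the right-hand side at $z=0$. Each $N_k$ is then analytic in the disc. The series $\hat m=I+\sum_{k\geq1}m_kr^{-k}$ and $\hat L=(\sum_{k\geq0}N_kr^{-k})\ee^{\tau\sigma_3}$ are the unique ones of this form with
\begin{equation}
\label{fact}
\hat m\,\ee^{\tau\sigma_3}=\hat L\hat m_0.
\end{equation}

Let $\mathsf{R}=m$ for $|z|>\delta$ and $\mathsf{R}=L\ee^{-\tau\sigma_3}$ for $|z|<\delta$. Define $\mathsf{R}_k$ in the same way from the two series truncated after $r^{-k}$. The matrix $\mathsf{R}\mathsf{R}_k^{-1}$ is bounded, equals $I+O(1/z)$ at infinity, and jumps only on a fixed contour made of the circle and four rays.

Its jump matrix is $I+O(r^{-k-1})$ on the circle, by Eqs.~(\ref{m0}), (\ref{L}) and (\ref{fact}). It is $I+O(\ee^{-B|z|})$ on the rays, by Eq.~(\ref{jump}). The small-norm theorem \cite{DZ,DKMVZ} states that if the jump is $I+O(\epsilon)$ in $L^1\cap L^\infty$, then the normalized solution is unique and equals $I+O(\epsilon)$ away from the contour. Hence
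\begin{equation}
\label{Las}
L\sim\hat L\qquad(r\to\infty),\quad\text{uniformly for }|z|\leq\delta/2.
\end{equation}
By Cauchy's formula, the same holds for each Taylor coefficient in $z$.

\section{The flows and the end of the proof}
\label{flows}
We now treat the $t_j$ as indeterminates. By Eq.~(\ref{iter}), each coefficient of $z^ir^{-k}$ in $\hat m$ and $\hat L$ is a polynomial in them. By uniqueness, $\hat L=I$ at $t=0$, and both matrices are conjugated by $\sigma_1$ under $z\to-z$. Subscripts on brackets below select powers of $z$.

\subsection{Lax equations}
Put $Q=\hat m\sigma_3\hat m^{-1}$. Differentiating Eq.~(\ref{fact}), with $\partial_X=v^{-1}\partial_r$, gives
\begin{align}
U&:=(\partial_X\hat L+\hat LU_0)\hat L^{-1}=(\partial_X\hat m)\hat m^{-1}+zQ,\\
V_j&:=(\partial_{t_j}\hat L)\hat L^{-1}=(\partial_{t_j}\hat m)\hat m^{-1}+z^{2j+1}Q.
\end{align}
The expressions in $\hat L$ contain no negative powers of $z$, while the terms $(\partial\hat m)\hat m^{-1}$ contain only negative powers. Using also the symmetry, we find for some $u$ independent of $z$
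\begin{equation}
U=[zQ]_{\geq0}=z\sigma_3+u\sigma_1,\qquad V_j=[z^{2j+1}Q]_{\geq0},\qquad\partial_XQ=[U,Q].
\end{equation}
The derivatives $\partial_X$ and $\partial_{t_j}$ act on the vector $\hat L\bp_0$ as $U$ and $V_j$.

Write $\hat L\bp_0=(\chi+\xi,\chi-\xi)^T$, with $\chi$ even and $\xi$ odd in $z$. In the coordinates $(\chi,\xi)$,
\begin{equation}
U=\begin{pmatrix}u&z\\z&-u\end{pmatrix},\qquad Q=\begin{pmatrix}Q_1&Q_2\\Q_3&-Q_1\end{pmatrix}.
\end{equation}
Here $Q_1$ is odd in $z$, while $Q_2,Q_3$ are even and equal to $1+O(z^{-2})$. They satisfy
\begin{equation}
\label{Qeq}
Q_1^2+Q_2Q_3=1,\qquad\partial_XQ_1=z(Q_3-Q_2),\qquad\partial_XQ_3=2zQ_1-2uQ_3.
\end{equation}

\subsection{The density as independent variable}
We apply the reciprocal transformation that links the modified Korteweg-de Vries and Harry Dym equations \cite{Kawamoto}. Define $K$, $n$ and $\varepsilon$ by
\begin{equation}
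\psi=\chi|_{z=0},\qquad K=\psi^2,\qquad\cF=\frac{\psi\xi}{z}=n+\frac{\varepsilon}{2}z^2+O(z^4).
\end{equation}
Since $\partial_X\psi=u\psi$, we have $\partial_X\cF=\psi\chi$, and in particular $\partial_Xn=K$. The quantities $K,n,\varepsilon$ are Laurent series in $1/r$, with $K=r^{1-2\mu}(1+O(1/r))$. So $n$ starts with $r^{2-2\mu}/(2-2\mu)$, and $r$ can be eliminated in favour of $n$. The resulting series, in $1/n$ for fermions and $n^{-1/2}$ for bosons, still have coefficients polynomial in $t$.

With $\partial_X=K\partial_n$ we get $\cF'=\chi/\psi$, and then
\begin{equation}
\label{string}
K^2\cF''=z^2\cF,\qquad\text{hence}\qquad\varepsilon''=2n/K^2.
\end{equation}
This is the moment equation of \cite{RistMoments}.

Set $b=KQ_3$. The last two equations in (\ref{Qeq}) give $b'=2zQ_1$ and $Kb''=2z^2(Q_3-Q_2)$. The first one then becomes Eq.~(\ref{bdef}), so $b$ is the series defined there.

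At fixed $X$, the time evolution is
\[
\partial_{t_j}\xi=z[z^{2j}Q_3]_{\geq0}\,\chi-[z^{2j+1}Q_1]_{\geq0}\,\xi,\qquad
\partial_{t_j}\psi=[z^{2j+1}Q_1]_0\,\psi.
\]
Therefore
\begin{equation}
\partial_{t_j}\cF\big|_X=[z^{2j}b]_{\geq0}\,\cF'-\tfrac12[z^{2j}b']_{>0}\,\cF.
\end{equation}
At $z=0$ this reads $\partial_{t_j}n|_X=b_j$. Passing to fixed $n$ subtracts $b_j\cF'$, which leaves
\begin{equation}
\partial_{t_j}\cF\big|_n=\sum_{i=0}^{j-1}z^{2(j-i)}\left(b_i\cF'-\tfrac12b_i'\cF\right).
\end{equation}
The coefficient of $z^2$ is the equation for $\varepsilon$ in (\ref{HD}). Differentiating it twice in $n$ and using Eq.~(\ref{string}) gives $-4nK^{-3}\partial_{t_j}K=-nb_{j-1}'''$, which is the equation for $K$.

\subsection{Initial data and normalization}
At $t=0$, the components $\chi$ and $\xi$ are those of $\bp_0$. For fermions, $\psi=v^{-1/2}$ and
\[
\cF=Y_0=r+z^2\left(\frac{r^3}{6}+\alpha r^2\right)+O(z^4).
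\]
Thus $n=r$, and we obtain Eq.~(\ref{initF}).

For bosons, $\psi=(vr)^{1/2}$, so $K^2=r(r-2)$. Writing $Y_0=r^{1/2}y$, we have $\cF=r\partial_ry/z^2$, where $\partial_r(r\partial_ry)=z^2(r-2)y$ and $y=1$ at $r=0$. Hence $y=1+z^2(r^2/4-2r)+O(z^4)$, and
\begin{equation}
n=\frac{r^2}{2}-2r,\qquad\varepsilon=\frac{r^4}{8}-\frac53r^3+4r^2.
\end{equation}
With $\rho=r-2$, this is Eq.~(\ref{initB}).

We have thus constructed a solution of Eq.~(\ref{HD}) with the required initial data. It is unique, because these equations determine every Taylor coefficient in $t$ by differentiation. In particular, those coefficients are the expansions at $n=\infty$ of the algebraic functions (\ref{count}).

Finally, give the $t_j$ their values from Eq.~(\ref{split}). Equations (\ref{Fp}), (\ref{pL}) and (\ref{Las}) yield $F(z)\sim2\ee^{\varphi(0)+\varphi(z)}\cF(z)$, coefficient by coefficient in $z$. Hence
\begin{equation}
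n_0\sim\frac{\lambda\ee^{2\varphi(0)}}{\pi}\,n,\qquad\frac{F''(0)}{F(0)}\sim\frac{\varepsilon}{n}+\varphi''(0).
\end{equation}
Both are asymptotic series in $1/r$, so $r$ can be eliminated between them to all orders.

By Eq.~(\ref{phi}), $n_0\sim n/(4\pi)$ for bosons, and $n_0\sim\kappa n/\pi$ for fermions with either sign of the interaction. Since $|\gamma|=2\pi/n_0$, these are the relations between $n$ and $\gamma$ in Theorem I. The term $\varphi''(0)/n_0^2$ equals $\gamma^2/6$ for bosons. For fermions it equals $[(\kappa-1)^2-s(\kappa^2-1)]\gamma^2/24$, and adding the binding energy of Eq.~(\ref{obs}) gives $-(\kappa-1)\gamma^2/12$. This proves Eqs.~(\ref{mainF}) and (\ref{mainB}). $\square$

\end{document}
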